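\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage[all,cmtip]{xy}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\newtheorem{propintro}[theointro]{Proposition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\newtheorem*{remintro}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\Of}{\mathscr{O}}
\newcommand{\Dist}[1]{\Z\llbracket #1\rrbracket^0}
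\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\LC}{LC}
\DeclareMathOperator{\ord}{ord}

\title{Invertible functions on the Drinfeld symmetric space,\\
computed on a single line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Gekeler and Junger that the invertible
functions on the Drinfeld symmetric space, modulo constants, are the integral
distributions of total mass zero on the set of rational hyperplanes. Over a
larger valued field there is a line which meets these hyperplanes at distinct
points, and on which no nonconstant function becomes constant. On this line the
theorem comes down to counting zeros and poles of rational functions. The proof
uses no cohomology, no building and no formal model, and it applies to any
compact family of hyperplanes over any complete nonarchimedean field.
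\end{abstract}

\tableofcontents

\section*{Introduction}

Fix a finite extension $K$ of $\Q_p$ and an integer $d\ge1$. Let $\HC$ be the
profinite set of $K$-rational hyperplanes of $\PP^d_K$. The complement of their
union is the Drinfeld symmetric space $\HH^d_K$, on which $G=\GL_{d+1}(K)$ acts.
This note determines the $G$-module $\Of^*(\HH^d_K)/K^*$ by an argument in one
variable.

For $d=1$ the answer is due to van der Put, whose theorem covers the complement
of any compact subset of the projective line; see \cite{vdP} and
\cite[Theorem 2.7.11]{FvdP}. We know of three proofs for general
$d$.\footnote{The extension of $\Of^*(\HH^d_K)/K^*$ by the constants is
identified in \cite{Geh}. Van der Put's theorem is extended to products of
subspaces of $\PP^1$ in \cite{GS}.}
Gekeler \cite{Gek} views $\log|f|$ as an affine function on the Bruhat--Tits
building, attaches a harmonic cochain to it, and identifies harmonic cochains
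with distributions through the combinatorics of the building. Junger \cite{J1}
obtains the result while computing the analytic cohomology of $\mathbb G_m$ on
hyperplane arrangements, starting from van der Put's vanishing theorems for
polydiscs and polyannuli. In \cite{J2} he constructs an integration map $\alpha$
from distributions to invertible functions. He proves it bijective by means of
the \'etale and de Rham cohomology of $\HH^d_K$ \cite{SS,IS}, de Shalit's
residues \cite{dS} and the semistable model. We keep the map $\alpha$ and give a
different reason for its bijectivity.

To state the result, let $\St_1(\Z)=\LC(\HC,\Z)/\Z$ be the generalized Steinberg
representation, made of the locally constant functions on $\HC$ modulo
constants.\footnote{In \cite{J2} it is introduced as the reduced $H^0$ of the
simplicial profinite set $\mathcal T^{(1)}_\bullet$ of \cite{SS}, which is the
constant simplicial object $\HC$. The group $\Dist{\HC}$ is also written
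$\tilde{\rm D}_1(\Z)$ there.}
Its $\Z$-dual $\St_1(\Z)^\vee$ is the group $\Dist{\HC}$ of $\Z$-valued
distributions of total mass zero on $\HC$. The following statement contains the
main theorem of \cite{J2}.

\begin{theointro}\label{thA}
For every complete extension $L$ of $K$, integration gives a $G$-equivariant
isomorphism
\[
\alpha:\St_1(\Z)^\vee=\Dist{\HC}\xrightarrow{\ \sim\ }\Of^*(\HH^d_L)/L^*.
\]
\end{theointro}

The proof is modelled on a classical observation: on the complement of finitely
many hyperplanes, the exponents of an algebraic unit can be read on a general
line. We take a line through a point that is generic in the sense of Weil,
namely the Gauss point of a polydisc, made rational by enlarging the field. The
value of a function at this point is its whole Taylor series. The restriction to
this one line therefore loses nothing.

\begin{propintro}[Proposition \ref{generic}]\label{prB}
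There are a complete algebraically closed extension $F$ of $L$ and a line
$\ell\subset\PP^d_F$ with the following properties.
\begin{enumerate}
\item The map $H\mapsto H\cap\ell$ is a homeomorphism from $\HC$ onto a compact
subset $T$ of $\ell(F)$.
\item An element of $\Of(\HH^d_L)$ which is constant on $\ell\setminus T$
belongs to $L$.
\end{enumerate}
\end{propintro}

By the second property, restriction embeds $\Of^*(\HH^d_L)/L^*$ into
$\Of^*(\ell\setminus T)/F^*$. By the first, the composite of $\alpha$ with this
embedding is van der Put's isomorphism for $T$. Hence $\alpha$ is bijective. We
include a proof of van der Put's theorem, so that the argument rests only on the
textbook facts listed below.

\begin{remintro}\leavevmode
\begin{itemize}
\item Only the compactness of $\HC$ matters. We work with an arbitrary compact
family of hyperplanes, which lets us construct $\alpha$ on the space and on the
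line at the same time. Theorem \ref{main} thus also covers local fields of
positive characteristic, as in \cite{Gek}, and closed subsets of $\HC$, as in
\cite{J1}. We do not recover the vanishing of higher cohomology proved in
\cite{J1}.
\item The closest antecedent of Proposition \ref{prB} that we know is
combinatorial: Gekeler identifies the harmonic cochains on the building with
those on a certain subtree.
\end{itemize}
\end{remintro}

\subsection*{Notation and conventions}

From now on $L$ is any field complete for a nontrivial nonarchimedean absolute
value, $\OC_L$ is its valuation ring, and $C$ is the completion of an algebraic
closure $\bar L$. We fix $\varpi\in L$ with $0<|\varpi|<1$; in the setting of
Theorem \ref{thA} we take a uniformizer of $K$. The letters $r,r',\rho$ denote
numbers of the form $|\varpi|^n$ with $n\ge1$. The norm $|\cdot|$ of a vector, a
linear map or a polynomial is the largest absolute value of its coefficients.

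On an affinoid $U$ we write $\|\cdot\|_U$ for the spectral norm. We often use
that, for $\varepsilon<1$, the functions $u$ with $\|u-1\|_U\le\varepsilon$ form
a multiplicative group. Apart from the definitions of rigid geometry, we need two
facts.
\begin{itemize}
\item[(R1)] If $U$ is a rational subdomain of a closed polydisc, then
$\|\cdot\|_U$ is a complete norm defining the topology of $\Of(U)$, and the
rational functions without poles on $U$ are dense in $\Of(U)$
\cite[6.1.4, 6.2.4, 7.2.3]{BGR}.
\item[(R2)] Over a complete algebraically closed field, let $U$ be the complement
in $\PP^1$ of finitely many discs $\{|t-c|<r\}$. A nonzero element of $\Of(U)$
has finitely many zeros \cite[\S2.2]{FvdP}.
\end{itemize}

\section{Background on the geometry of the symmetric space}

\subsection{Compact families of hyperplanes}

A \emph{compact arrangement} over $L$ is a nonempty compact set $S$ of linear
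forms on $L^{d+1}$, all of norm $1$ and no two of them proportional. Put
\[
X_r=\{[z]\in\PP^d_L:\ |a(z)|\ge r|z|\ \text{ for all }a\in S\}.
\]
Two forms at distance less than $r$ impose the same condition, so finitely many
conditions suffice. One of them defines a closed polydisc, in which the others
cut out a rational subdomain. The \emph{complement} of $S$ is the rigid space $X$
with admissible covering $(X_r)_r$. By compactness, its points are those at which
no $a\in S$ vanishes. We give $\Of(X)=\varprojlim_r\Of(X_r)$ the topology of
uniform convergence on each $X_r$.

The set $S$ remains a compact arrangement over any complete extension $F$ of $L$.
The corresponding spaces are the base changes $X_{r,F}$ and $X_F$, and there is a
continuous map $\Of(X)\to\Of(X_F)$.

\begin{ex}\label{exdrinfeld}
For $L\supset K$, let $S$ be the set of forms whose coefficient vector lies in
\[
\coprod_{i=0}^d\ (\varpi\OC_K)^i\times\{1\}\times\OC_K^{d-i}.
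\]
Then $a\mapsto\ker a$ is a homeomorphism $S\to\HC$, and $X$ is $\HH^d_L$ with its
standard affinoid covering \cite[\S1]{SS}.
\end{ex}

\begin{ex}\label{exline}
Let $F$ be a complete algebraically closed extension of $L$, and let
$T\subset\OC_F$ be compact and nonempty. We identify $T$ with the arrangement
$\{w_1-cw_0:c\in T\}$ on $F^2$, and write $Y_r$ and $Y$ for the associated
spaces. In the coordinate $t=w_1/w_0$,
\[
Y=\PP^1_F\setminus T,\qquad Y_r=\PP^1_F\setminus\bigcup_{D\in\DC_r}D,
\]
where $\DC_r$ is the finite set of discs $\{|t-c|<r\}$ with $c\in T$. Distinct
discs in $\DC_r$ are disjoint.
\end{ex}

\subsection{Lines through a base point}\label{lines}

A \emph{base point} is a vector $v$ such that $|a(v)|=|v|=1$ for all $a\in S$.
There is one over a finite extension of $L$. Indeed, the reductions of the forms
in $S$ are nonzero and finite in number, and the residue field of $\bar L$ is
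infinite. In this subsection we assume that $v\in L^{d+1}$.

Let $F$ be a complete algebraically closed extension of $L$, and let
$[z]\in X(F)$ with $|z|=1$. We parametrize the line joining $v$ and $z$ by
$\varphi_z(w_0,w_1)=w_1v-w_0z$. For $a\in S$ we have
\begin{equation}\label{eqline}
a\circ\varphi_z=a(v)\,\bigl(w_1-s_z(a)w_0\bigr),
\qquad\text{where}\quad s_z(a)=\frac{a(z)}{a(v)}.
\end{equation}
The map $s_z$ is continuous, so $T=s_z(S)$ is a compact subset of
$\OC_F\setminus\{0\}$. Let $Y$ be its complement. For $[w]\in Y_r$, formula
\eqref{eqline} gives $|a(\varphi_z(w))|\ge r|w|\ge r|\varphi_z(w)|$. Thus
$\varphi_z$ induces morphisms $Y_r\to X_{r,F}$, and every $f\in\Of(X)$ has a
pullback $\varphi_z^*f\in\Of(Y)$. It satisfies
\begin{equation}\label{eqvalues}
(\varphi_z^*f)(\infty)=f(v),\qquad(\varphi_z^*f)(0)=f(z).
\end{equation}

Let $x=(x_0,\dots,x_d)$ be the coordinates of the closed unit polydisc over $L$.
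The map $x\mapsto[v+\varpi x]$ sends this polydisc into every $X_r$. So each
$f\in\Of(X)$ has a Taylor series $f(v+\varpi x)$ in the Tate algebra
$L\langle x\rangle$. The usual principle of analytic continuation holds.

\begin{lem}\label{identity}
If $f\in\Of(X)$ and $f(v+\varpi x)=0$ in $L\langle x\rangle$, then $f=0$.
\end{lem}

\begin{proof}
Let $[z]\in X(C)$ with $|z|=1$. The function $(\varphi_z^*f)(t)=f(v-z/t)$
vanishes for $|t|\ge|\varpi|^{-1}$. By (R2) it vanishes on every $Y_r$, so
$f(z)=0$ by \eqref{eqvalues}. Hence $\|f\|_{X_r}=0$ for all $r$.
\end{proof}

\section{Distributions and the map $\alpha$}

\subsection{The main statement}

Let $S$ be a compact arrangement over $L$, with complement $X$. We write
$\Dist{S}$ for the group of finitely additive $\Z$-valued functions $\mu$ on the
compact open subsets of $S$ such that $\mu(S)=0$. This is the $\Z$-dual of
$\LC(S,\Z)/\Z$.

A \emph{tagged partition} $\PC$ is a finite partition of $S$ into compact open
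sets $B$, together with a point $a_B\in B$ for each of them. Its \emph{mesh} is
the largest diameter of the sets $B$. Partitions into balls have arbitrarily
small mesh. For $\mu\in\Dist{S}$, the Riemann product
\[
\Pi_\PC(\mu)=\prod_{B\in\PC}a_B^{\mu(B)}
\]
is homogeneous of degree $0$, and so defines an element of $\Of^*(X)$.

\begin{theo}\label{main}
As the mesh of $\PC$ tends to $0$, the products $\Pi_\PC(\mu)$ converge to an
invertible function $\alpha(\mu)$. The induced map
\[
\alpha:\Dist{S}\longrightarrow\Of^*(X)/L^*
\]
is an isomorphism. In Example \ref{exdrinfeld} it is $G$-equivariant.
\end{theo}

Theorem \ref{thA} is the case of Example \ref{exdrinfeld}.

\subsection{From distributions to invertible functions}

The construction below is that of \cite{J2}, which adapts the integrals of
\cite{IS}. In dimension one it is the multiplicative integral of \cite{Dar,Lon}.

\begin{prop}\label{integral}
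The limit $\alpha(\mu)$ exists and defines a homomorphism
$\Dist{S}\to\Of^*(X)$. If $\PC$ has mesh at most $\delta<r$, then
\begin{equation}\label{eqestimate}
\bigl\|\alpha(\mu)/\Pi_\PC(\mu)-1\bigr\|_{X_r}\le\delta/r.
\end{equation}
\end{prop}

\begin{proof}
For $a,b\in S$, the definition of $X_r$ gives $\|b/a-1\|_{X_r}\le|b-a|/r$. If
$\PC'$ refines $\PC$, with any tags, then
\[
\frac{\Pi_{\PC'}(\mu)}{\Pi_\PC(\mu)}
=\prod_{B\in\PC}\ \prod_{B'\in\PC',\,B'\subset B}
\Bigl(\frac{a_{B'}}{a_B}\Bigr)^{\mu(B')},
\]
and this quotient is within $\delta/r$ of $1$ on $X_r$. Passing through a common
refinement, we get the same bound for any two tagged partitions of mesh at most
$\delta$. The products therefore converge on each $X_r$, and the limit satisfies
\eqref{eqestimate}. The relations $\alpha(\mu+\nu)=\alpha(\mu)\alpha(\nu)$ and
$\alpha(0)=1$ are inherited from the products. In particular $\alpha(\mu)$ is
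invertible.
\end{proof}

The next lemma serves both for the action of $G$ and for restriction to a line.

\begin{lem}\label{functorial}
Let $F$ be a complete extension of $L$, and let $S'$ be a compact arrangement on
$F^{e+1}$ with complement $X'$. Let $\varphi:F^{e+1}\to F^{d+1}$ be a linear map
and $s:S\to S'$ a homeomorphism such that $a\circ\varphi\in F^*\cdot s(a)$ for
all $a\in S$. Then $\varphi$ induces a continuous map
$\varphi^*:\Of(X)\to\Of(X')$, and
\[
\varphi^*\alpha(\mu)\in F^*\cdot\alpha(s_*\mu)
\qquad\text{for all }\mu\in\Dist{S}.
\]
\end{lem}

\begin{proof}
By compactness, $m=\min_{a\in S}|a\circ\varphi|$ is positive. For $[w]\in X'_r$
we have $|a(\varphi(w))|\ge mr|w|\ge mr|\varphi|^{-1}|\varphi(w)|$. So $\varphi$
maps $X'_r$ into some $X_{r',F}$, which gives the first assertion.

By hypothesis, the quotient $\varphi^*\Pi_\PC(\mu)/\Pi_{s(\PC)}(s_*\mu)$ is
constant for every $\PC$. Since $s$ is uniformly continuous, the mesh of $s(\PC)$
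tends to $0$ with that of $\PC$. The unit $\varphi^*\alpha(\mu)/\alpha(s_*\mu)$
is then a limit of constants, hence constant.
\end{proof}

\section{Bijectivity of $\alpha$ and end of the proof}

\subsection{Zeros and poles on the projective line}

In this subsection $F$, $T$, $Y$ and $\DC_r$ are as in Example \ref{exline}. We
prove van der Put's theorem by a variant of the classical argument
\cite[Chapter 2]{FvdP}.

\begin{prop}[van der Put]\label{dimone}
The map $\alpha:\Dist{T}\to\Of^*(Y)/F^*$ is bijective.
\end{prop}

For $R\in F(t)^*$ and a disc $D$, put $n_D(R)=\sum_{y\in D}\ord_y(R)$. We need
the ultrametric form of Rouch\'e's theorem.

\begin{lem}\label{rouche}
If $R\in F(t)$ has no pole on $Y_r$ and $\|R-1\|_{Y_r}<1$, then $n_D(R)=0$ for
all $D\in\DC_r$.
\end{lem}

\begin{proof}
After an affine change of variable, $D=\{|t|<1\}$ and all the discs removed are
open of radius $1$. Then $Y_r$ contains all but finitely many residue classes of
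$\OC_F$. Write $R=P/Q$ with $P,Q\in F[t]$ and $|Q|=1$. As the residue field is
infinite, there is a point $y\in Y_r\cap\OC_F$ with $|Q(y)|=1$ and
$|(P-Q)(y)|=|P-Q|$. Hence $|P-Q|=|R(y)-1|<1$, so $P$ and $Q$ have the same
nonzero reduction. The number of zeros in $D$ of a polynomial of norm $1$ is the
order at $0$ of its reduction, as one sees by splitting it into linear factors of
norm $1$. Thus $n_D(P)=n_D(Q)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dimone}]
Here the Riemann products are $\prod_B(t-c_B)^{\mu(B)}$ with $c_B\in B$. They
take the value $1$ at $\infty$, and so does $\alpha(\mu)$. Note also that every
compact open subset of $T$ is, for all small $r$, a disjoint union of sets
$T\cap D$ with $D\in\DC_r$.

\emph{Injectivity.} Suppose that $\alpha(\mu)$ is constant, hence equal to $1$.
Given $r$, choose $\PC$ of mesh less than $r$. Each set of $\PC$ lies in a single
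disc of $\DC_r$, so $\mu(T\cap D)=n_D(\Pi_\PC(\mu))$ for $D\in\DC_r$. This number
is $0$ by \eqref{eqestimate} and Lemma \ref{rouche}. Hence $\mu=0$.

\emph{Surjectivity.} Let $u\in\Of^*(Y)$ with $u(\infty)=1$. By (R1), for each $r$
there is a rational function $R_r$ such that
\[
\|R_r/u-1\|_{Y_r}\le r<1.
\]
Dividing $R_r$ by $R_r(\infty)$ preserves this bound, so we may assume that
$R_r(\infty)=1$. All zeros and poles of $R_r$ lie in the discs of $\DC_r$. For
$r'\le r$ and $D\in\DC_r$, Lemma \ref{rouche} applied to $R_{r'}/R_r$ gives
\[
n_D(R_r)=n_D(R_{r'})=\sum_{D'\in\DC_{r'},\,D'\subset D}n_{D'}(R_{r'}).
\]
So there is a distribution $\mu$ on $T$ with $\mu(T\cap D)=n_D(R_r)$ for all $r$
and all $D\in\DC_r$. Its total mass is the degree of the divisor of $R_r$, which
is $0$.

Let $\PC_r$ be the partition $(T\cap D)_{D\in\DC_r}$, with tags $c_D$. Comparing
divisors and values at $\infty$, we find
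\[
\frac{R_r}{\Pi_{\PC_r}(\mu)}
=\prod_{D\in\DC_r}\ \prod_{y\in D}
\Bigl(1+\frac{c_D-y}{t-c_D}\Bigr)^{\ord_y(R_r)}.
\]
Fix $\rho$. For $r<\rho$, the right-hand side is within $r/\rho$ of $1$ on
$Y_\rho$. As $r\to0$, the left-hand side tends to $u/\alpha(\mu)$ on $Y_\rho$.
Therefore $u=\alpha(\mu)$.
\end{proof}

\subsection{The generic line}

We return to a compact arrangement $S$ over $L$, with complement $X\subset\PP^d_L$.

\begin{prop}\label{generic}
There are a complete algebraically closed extension $F$ of $L$, a homeomorphism
$s$ from $S$ onto a compact set $T\subset\OC_F$, and an injective linear map
$\varphi:F^2\to F^{d+1}$ such that:
\begin{enumerate}
\item $a\circ\varphi\in F^*\cdot(w_1-s(a)w_0)$ for all $a\in S$;
\item if $f\in\Of(X)$ and $\varphi^*f$ is constant on $Y=\PP^1_F\setminus T$,
then $f\in L$.
\end{enumerate}
\end{prop}

\begin{proof}
For a finite extension $L'$ of $L$ we have $\Of(X_{L'})=\Of(X)\otimes_LL'$, and
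in this ring $\Of(X)\cap L'=L$. We may therefore replace $L$ by a finite
extension, and assume that there is a base point $v\in L^{d+1}$.

The Gauss norm of $L\langle x\rangle=L\langle x_0,\dots,x_d\rangle$ is
multiplicative, so it extends to an absolute value on the field of fractions. Let
$F$ be a complete algebraically closed extension of this valued field, and put
\[
\eta=v+\varpi x\in F^{d+1}.
\]
Then $|\eta|=1$, $[\eta]\in X(F)$, and $\eta$ is not proportional to $v$. The
value of $f\in\Of(X)$ at $\eta$ is its Taylor series
$f(v+\varpi x)\in L\langle x\rangle\subset F$. In the notation of \S\ref{lines},
take $\varphi=\varphi_\eta$, $s=s_\eta$ and $T=s(S)$. The first property is then
\eqref{eqline}.

The element
\[
s(a)=1+\varpi\,\frac{a(x)}{a(v)}\in L\langle x\rangle
\]
determines the linear form $a$ up to a scalar, so $s$ is injective. As $s$ is
continuous and $S$ is compact, it is a homeomorphism onto $T$.

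Finally, suppose that $\varphi^*f$ is constant, and put $c=f(v)\in L$. By
\eqref{eqvalues} we have $f(\eta)=c$. This says that the Taylor series of $f-c$
is zero, and Lemma \ref{identity} gives $f=c$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Convergence was proved in Proposition \ref{integral}. Take $F$, $s$, $T$ and
$\varphi$ as in Proposition \ref{generic}. By Lemma \ref{functorial}, the diagram
\[
\xymatrix{
\Dist{S}\ar[r]^-{\alpha}\ar[d]_{s_*}^{\wr} & \Of^*(X)/L^*\ar[d]^{\varphi^*}\\
\Dist{T}\ar[r]^-{\alpha}_-{\sim} & \Of^*(Y)/F^*
}
\]
commutes. The left arrow is bijective because $s$ is a homeomorphism. The bottom
arrow is bijective by Proposition \ref{dimone}. The right arrow is injective by
Proposition \ref{generic}. It follows that the top arrow is bijective.

In Example \ref{exdrinfeld}, an element $g\in G$ acts on functions by
$g\cdot f=f\circ g^{-1}$, and $\ker(a\circ g^{-1})=g(\ker a)$. Apply Lemma
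\ref{functorial} with $F=L$, $S'=S$, $\varphi=g^{-1}$, and $s$ the action of $g$
on $S\cong\HC$. It gives $g\cdot\alpha(\mu)=\alpha(g_*\mu)$ modulo $L^*$. This
proves Theorem \ref{main}, and with it Theorem \ref{thA}.\qed

\begin{rem}
The link with cohomology is not used above, but it can be read from
\eqref{eqestimate}. On $X_r$ we have $\alpha(\mu)=\Pi_\PC(\mu)(1+h)$ with
$\|h\|_{X_r}<1$, as soon as $\PC$ has mesh less than $r$. When $L\supset\Q_p$,
the function $1+h$ has a logarithm, and an $l$-th root for every $l$ prime to
$p$. So the de Rham class $d\log\alpha(\mu)$ and the Kummer class of
$\alpha(\mu)$ modulo $l$ agree on $X_r$ with those of a Riemann product. This is
how $\alpha$ is compared in \cite{J2} with the isomorphisms of \cite{IS}.
\end{rem}

\end{document}
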